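\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\CB}{\mathcal B}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\begin{center}
{\large\bf Projective modules over localized regular local rings\\ and a question of Rao}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

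{\small
\noindent{\bf Abstract:} Let $R$ be a regular local ring, let $u_1,\ldots,u_t$ be part of a regular system of parameters and let $u=u_1\cdots u_t$. Rao asked in 1985 whether all projective $R_u$-modules are free. Put $A=R_u[X_1,\ldots,X_l,Y_1^{\pm1},\ldots,Y_m^{\pm1}]$. We prove:

$(i)$ If $R$ contains a field, then every projective $A$-module is free (\ref{equal}).

$(ii)$ If $R$ has mixed characteristic $(0,p)$ and $p,u_1,\ldots,u_t$ is part of a regular system of parameters, then every projective module over $A$ or $A[1/p]$ is free (\ref{mixed}).

$(iii)$ If $R$ contains a field, then $\SL_r(A)=E_r(A)$ for $r\geq3$ (\ref{K1}).

$(iv)$ If $R$ contains a perfect field $k$, then every generically trivial torsor over $A$ under a totally isotropic reductive $k$-group is trivial (\ref{torsor}).

For $A=R_u$ and $t=1$, $(i)$ was proved by Bhatwadekar and Rao \cite{BR} and Popescu \cite{P3}, and $(iv)$ by Fedorov \cite{F} and \v{C}esnavi\v{c}ius \cite{C3}. Rao \cite{R} obtained $(i)$ for $A=R_u$ when $R$ is essentially of finite type over an infinite field and either $t\leq2$ or $\dim R\leq5$.
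}

\section{Introduction}
In this paper rings are commutative, regular rings are Noetherian, and projective modules are finitely generated.

Let $(R,\mm)$ be a regular local ring. We call $u_1,\ldots,u_t\in\mm$ {\it independent parameters} if they are linearly independent modulo $\mm^2$. We always write $u=u_1\cdots u_t$, so that $u=1$ when $t=0$.

Quillen \cite{Q} asked whether projective $R_u$-modules are free when $t=1$. $(i)$ Bhatwadekar and Rao \cite{BR} showed that they are if $R$ is essentially of finite type over a field, and Popescu \cite{P3} extended this to all $R$ containing a field. $(ii)$ Gabber settled the case $\dim R\leq3$ (see \cite{Sw}), and a recent preprint of Li \cite{Li} treats $\dim R=4$. $(iii)$ \v{C}esnavi\v{c}ius \cite{C3} settled the case where $R$ is geometrically regular over a Dedekind subring containing $u$.

Following a suggestion of Nori, Rao \cite{R} asked the same question for every $t$. In geometric terms, he asked whether a vector bundle on the complement of a simple normal crossing divisor is trivial locally along the divisor. For local rings of regular affine algebras over an infinite field, he showed that the answer is yes if $t\leq2$ or $\dim R\leq5$. Further cases are due to Gabber \cite{G}. The question is among the open problems in (\cite{C2}, 2.2.3).

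There are also results for modules of large rank. Extending work of Rao and Popescu, Keshari and Lokhande \cite{KL} proved that projective modules of rank $\geq t$ over $R_u$, and over certain overrings of polynomial rings over $R_u$, are free. They assume that $R$ contains a field and that $R/\mm$ is not algebraic over a finite field. To our knowledge, modules of small rank had not been handled for general $t$, even over $k[[x_1,\ldots,x_t]][1/x_1\cdots x_t]$.

We answer Rao's question, with no condition on $t$, on the rank, on the dimension or on the residue field, $(i)$ when $R$ contains a field (\ref{equal}), and $(ii)$ in mixed characteristic $(0,p)$ when either $p\notin\mm^2+(u_1,\ldots,u_t)$ or $p$ is one of the $u_i$ (\ref{mixed}). The other cases of mixed characteristic include the general form of Quillen's question, and we do not settle them (\ref{open}).

The method comes from the work of Dhorajia and Keshari on the rings $D[X_1,\ldots,X_l,Y_1,\ldots,Y_m,\frac1{f_1\cdots f_m}]$, where $f_i\in D[Y_i]$ (\cite{DK}, Proposition 3.4). They remove the denominators one at a time. The given object is first trivialized near the divisor $f_m=0$, by localizing at $1+f_mD[Y_m]$, and is then patched across that divisor. This creates an extra variable, which does no harm because the induction covers any number of variables. We use their argument directly in (\ref{DK}). In (\ref{fill}) we apply it to the divisors $u_j=0$, with henselization in place of localization. This allows us to assume that $R$ is henselian along all the $u_j$, and then a parameter can be exchanged for a Laurent variable (\ref{field}).

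We carry this out for an abstract functor, in the manner of Colliot-Th\'el\`ene and Ojanguren \cite{CO}. In mixed characteristic, one such functor controls the special fibre, and Morel's obstruction theory controls the generic fibre. Two other functors give the analogues for $K_1$ and for torsors in Section 4. As an application, multivariable $(\varphi,\Gamma)$-modules in characteristic $p$, which were known to be stably free \cite{Z}, are free (\ref{series}).

\section{Preliminaries}
From now on $k$ is a perfect field. When $V$ appears, it is a discrete valuation ring of mixed characteristic with uniformizer $\pi$, residue field $k$ and fraction field $K$. A {\it $k$-spot} is the localization of a smooth $k$-algebra at a prime ideal, and similarly for $V$. As $k$ is perfect, every regular local ring essentially of finite type over $k$ is a $k$-spot. An element of a pointed set {\it dies} under a map if it goes to the base point.

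\begin{remark}\label{hens}
We use the following facts about henselian pairs (\cite{St}, Tags 09XD and 0EM7).

$(i)$ The henselization of $A$ along $I$ is the filtered colimit of the \'etale $A$-algebras $B$ with $B/IB=A/I$. If $A$ is regular and $A/I$ is local, it is a regular local ring.

$(ii)$ Let $A$ be henselian along $I$ and let $D$ be a finite $A$-algebra. Then $D$ is henselian along $ID$, so idempotents of $D/ID$ lift to $D$.

$(iii)$ Let $I\subset J$. If $A$ is henselian along $I$ and $A/I$ is henselian along $J/I$, then $A$ is henselian along $J$.
\end{remark}

For a regular local ring $T$, we write $T\{u_1,\ldots,u_t\}$ for the henselization of the polynomial ring $T[u_1,\ldots,u_t]$ along $(u_1,\ldots,u_t)$. It is a regular local ring with independent parameters $u_1,\ldots,u_t$.

We need Popescu's desingularization theorem \cite{P1} in the following form.

\begin{theorem}\label{pop}
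Every regular $k$-algebra is a filtered colimit of smooth $k$-algebras. A regular local $k$-algebra is a filtered colimit of $k$-spots along local homomorphisms. A regular local $V$-algebra in which $\pi\in\mm\setminus\mm^2$ is, in the same way, a filtered colimit of $V$-spots.
\end{theorem}

Since the maps are local, independent parameters of the colimit come from independent parameters of one of the spots.

Lindel \cite{L} and Popescu \cite{P2} proved the Bass--Quillen conjecture in equal characteristic.

\begin{theorem}\label{BQ}
If $A$ is a regular ring containing a field, then projective $A[X]$-modules are extended from $A$.
\end{theorem}

Next comes Gabber's presentation lemma. See (\cite{CHK}, Theorem 3.1.1) for infinite fields and (\cite{HK}, Theorem 1.1) for finite fields.

\begin{lemma}\label{gabber}
Let $B$ be a smooth $k$-domain of dimension $d\geq1$, let $\qq$ be a prime ideal and let $0\neq b\in\qq$. After inverting one element outside $\qq$, there is an \'etale map $k[X_1,\ldots,X_{d-1},Y]\ra B$ with the following property. If $T'$ is the localization of $k[X_1,\ldots,X_{d-1}]$ at the contraction of $\qq$, then $T'\otimes_{k[X_1,\ldots,X_{d-1}]}B/bB$ is a finite $T'$-module and a quotient of $T'[Y]$.
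\end{lemma}

\v{C}esnavi\v{c}ius proved a substitute over $V$ for closed subsets of codimension two.

\begin{lemma}\label{ces}
Let $X$ be a smooth affine $V$-scheme of positive relative dimension, let $R$ be one of its local rings and let $Z\subset X$ be a closed subscheme of codimension $\geq2$. Then there are a smooth affine $R$-curve $C$ with a section $\delta$, a $V$-morphism $c:C\ra X$ and an \'etale $R$-morphism $e:C\ra\BA^1_R$ such that

$(i)$ $c\circ\delta$ is the canonical map $\Spec R\ra X$;

$(ii)$ $Z'=c^{-1}(Z)$ is finite over $R$;

$(iii)$ $e$ embeds $Z'$ in $\BA^1_R$ and $e^{-1}(e(Z'))=Z'$.
\end{lemma}

Indeed, (\cite{C1}, Proposition 4.1) presents an affine neighbourhood of $\Spec R$ as a smooth curve over a base over which $Z$ is finite. Pull this curve back to $\Spec R$ and let $\delta$ be the diagonal section. Then apply (\cite{C3}, Proposition 3.2, Remark 3.4 and Proposition 3.5) to the union of $\delta$ and the preimage of $Z$.

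\begin{definition}
A {\it motivic space} over $k$, $K$ or $V$ is a presheaf of pointed spaces on smooth schemes that is $\BA^1$-invariant and satisfies Nisnevich descent. Its homotopy groups at a filtered colimit of smooth algebras are defined as the corresponding colimits. The same convention applies to cohomology, which is always Nisnevich cohomology. An abelian sheaf is {\it strictly invariant} if all its cohomology groups are $\BA^1$-invariant.
\end{definition}

The following results are needed only in mixed characteristic. Part $(i)$ is (\cite{AHW}, Theorem 4.1.1), parts $(ii)$ and $(iii)$ are in (\cite{M}, Chapters 5 and 6), and part $(iv)$ is a case of the localization theorem (\cite{MV}, Section 3, Theorem 2.21).

\begin{theorem}\label{mot}
Let $r\geq2$ and let $\CB$ be the motivic space over $V$ associated with $B\SL_r$.

$(i)$ For a smooth $V$-algebra $A$, the set $\pi_0\CB(A)$ classifies projective $A$-modules of rank $r$ with trivialized determinant.

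$(ii)$ On smooth $K$-schemes, the homotopy sheaves $M_i$ of $\CB$ are trivial for $i\leq1$ and strictly invariant for $i\geq2$.

$(iii)$ Let $M$ be a strictly invariant sheaf over $K$ and let $X$ be a smooth $K$-scheme. Every class in $H^i(X,M)$ is supported on a closed subset of codimension $\geq i$. The contraction $M_{-1}$ of $M$ is strictly invariant, and for a smooth principal divisor $D\subset X$ there is an exact sequence
$$H^i(X,M)\ra H^i(X\setminus D,M)\ra H^i(D,M_{-1}).$$

$(iv)$ Let $\Phi$ be a motivic space over $V$ that is contractible on all smooth $K$-schemes. Then there is a motivic space $\Psi$ over $k$ with $\Phi(X)\simeq\Psi(X_k)$, naturally in $X$.
\end{theorem}

\section{Main Theorem}
We first list the properties of projective modules on which the induction rests.

\begin{definition}\label{adm}
A functor $F$ from regular $k$-algebras to pointed sets is {\it admissible} if it satisfies the following conditions.

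(F1) If a regular $k$-algebra $A$ is a filtered colimit of regular $k$-algebras $A_\alpha$, then $F(A)=\varinjlim F(A_\alpha)$.

(F2) Let $A\ra B$ be \'etale and let $h\in A$ be a non-zerodivisor with $A/hA=B/hB$. If $\xi\in F(A_h)$ and $\eta\in F(B)$ have the same image in $F(B_h)$, then both come from one element of $F(A)$.

(F3) The map $F(A)\ra F(A[X])$ is surjective.

(F4) $F(L)$ is trivial for every field $L\supset k$.
\end{definition}

\begin{lemma}\label{ex}
$(i)$ Let $P_r(A)$ be the set of isomorphism classes of projective $A$-modules of rank $r$, with base point $A^r$. Then $P_r$ is admissible.

$(ii)$ If $\Psi$ is a motivic space over $k$, then $\pi_0\Psi$ satisfies {\rm(F1)}, {\rm(F2)} and {\rm(F3)}.
\end{lemma}

\begin{proof}
$(i)$ Conditions (F1) and (F4) are clear, (F2) is the usual patching of projective modules, and (F3) is (\ref{BQ}).

$(ii)$ By (\ref{pop}), $\pi_0\Psi$ is defined on all regular $k$-algebras, and it satisfies (F1) and (F3) by construction. The data in (F2) descend to smooth $k$-algebras, where they form an elementary Nisnevich square. The space $\Psi$ takes it to a homotopy cartesian square, and (F2) follows.
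\end{proof}

The next proof is the argument of (\cite{DK}, Proposition 3.4) over a field.

\begin{proposition}\label{DK}
Let $F$ be admissible and let $0\neq f\in k[Y]$. Then the functor $F^f(A)=F(A[Y]_f)$ is admissible.
\end{proposition}

\begin{proof}
Conditions (F1), (F2) and (F3) are inherited from $F$. Let $L\supset k$ be a field and let $\xi\in F(L[Y]_f)$. By (F4), $\xi$ dies over $L(Y)$. By (F1), it dies over $L[Y]_{fg}$ for some $g\neq0$, and we may take $g$ prime to $f$. Apply (F2) to $L[Y]\ra L[Y]_g$ and $h=f$, with $\eta$ trivial. It shows that $\xi$ comes from $F(L[Y])$, which is trivial by (F3) and (F4).
\end{proof}

The following lemma produces \'etale neighbourhoods of the kind used in \cite{L} and \cite{BR}.

\begin{lemma}\label{descent}
Let $S$ be a regular local $k$-algebra that is henselian along a proper ideal $I$. Let $C$ be an \'etale $S[Y]$-algebra and let $h\in C$. Assume that $C/(I,h)$ is a finite $S$-module and a quotient of $S[Y]$. Then there is $g\in C$, invertible modulo $(I,h)$, with the following property. If $F$ is admissible, $0\neq a\in S[Y]$, and $\xi\in F(C_a)$ dies over $C_{ah}$, then the image of $\xi$ in $F(C_{ag})$ comes from $F(S[Y]_a)$.
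\end{lemma}

\begin{proof}
We will invert three elements of $C$, each a unit modulo $(I,h)$, and $g$ will be their product.

The quasi-finite locus of $\Spec C/hC$ over $S$ is open and contains $\Spec C/(I,h)$. So after inverting a first element, $C/hC$ is quasi-finite over $S$. By Zariski's main theorem, $\Spec C/hC$ is open in $\Spec D$ for a finite $S$-algebra $D$. The subscheme $\Spec C/(I,h)$ of $\Spec D/ID$ is open, and it is closed because it is finite over $S$. By (\ref{hens}), it equals $\Spec D_1/ID_1$ for a direct factor $D_1$ of $D$. All closed points of $\Spec D_1$ lie in this subscheme. Hence $\Spec D_1$ is contained in $\Spec C/hC$, and $D_1$ is a direct factor of $C/hC$. After inverting a second element, $C/hC=D_1$ is finite over $S$.

By Nakayama's lemma, $S[Y]\ra C/hC$ is surjective. Its kernel $J$ contains a monic polynomial. The algebra $C/JC$ is \'etale over $S[Y]/J=C/hC$, and the projection $C/JC\ra C/hC$ is a retraction. Therefore $C/hC$ is a direct factor of $C/JC$. After inverting a third element, $JC=hC$.

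Every prime of $S[Y]$ containing $J$ lies under a prime of $C$. So $J$ is locally principal, by faithful flatness. Since $S[Y]$ is factorial, $J=(w)$ for some $w\neq0$. Thus $wC=hC$ and $S[Y]/(w)=C/wC$. Now apply (F2) to $S[Y]_a\ra C_a$ and $w$, patching $\xi$ with the trivial element of $F(S[Y]_{aw})$.
\end{proof}

\begin{lemma}\label{product}
Let $R$ be a $k$-spot with independent parameters $u_1,\ldots,u_t$. Put $I=(u_1,\ldots,u_t)$ and $T=R/I$. Then the henselization of $R$ along $I$ is isomorphic to $T\{u_1,\ldots,u_t\}$, compatibly with the $u_i$.
\end{lemma}

\begin{proof}
The ring $T$ is a $k$-spot. Choose $x_1,\ldots,x_d\in R$ whose differentials give a basis of $\Omega_{T/k}$, and put $Q=k[x_1,\ldots,x_d,u_1,\ldots,u_t]$. Both $R$ and $T[u_1,\ldots,u_t]$ are localizations of \'etale $Q$-algebras, and both reduce to $T$ modulo $I$. Their tensor product over $Q$ reduces to $T\otimes_{Q/I}T$, which has $T$ as a direct factor. Invert a lift of the corresponding idempotent. The resulting ring is a localization of an \'etale algebra over each of the two rings, and it reduces to $T$ modulo $I$. Hence all three rings have the same henselization along $I$.
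\end{proof}

We will prove the following statement by induction on $t$.

\medskip
\noindent$(H_t)$ \ {\it $F(R_u)$ is trivial for every admissible $F$, every regular local $k$-algebra $R$ and all independent parameters $u_1,\ldots,u_t$ of $R$.}
\medskip

The first step fills in the divisors one at a time.

\begin{lemma}\label{fill}
Let $t\geq1$ and assume $(H_{t-1})$. Let $F$ be admissible and let $R$ be a regular local $k$-algebra with independent parameters $u_1,\ldots,u_t$. Let $R^h$ be the henselization of $R$ along $(u_1,\ldots,u_t)$. If $\xi\in F(R_u)$ dies over $R^h_u$, then $\xi$ is trivial.
\end{lemma}

\begin{proof}
Put $R_0=R$ and let $R_j$ be the henselization of $R_{j-1}$ along $u_jR_{j-1}$. Each $R_j$ is a regular local $k$-algebra with independent parameters $u_1,\ldots,u_t$. Since $R_j/u_jR_j=R_{j-1}/u_jR_{j-1}$, induction and (\ref{hens}) show that $R_j$ is henselian along $(u_1,\ldots,u_j)$. So $R\ra R_t$ factors through $R^h$, and $\xi$ dies over $(R_t)_u$.

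Suppose $\xi$ dies over $(R_j)_u$ for some $j\geq1$. By (F1), it dies over $B_u$ for an \'etale $R_{j-1}$-algebra $B$ with $B/u_jB=R_{j-1}/u_jR_{j-1}$. Let $v=\prod_{i\neq j}u_i$. Apply (F2) to $(R_{j-1})_v\ra B_v$ and $h=u_j$, with $\eta$ trivial. It shows that the image of $\xi$ in $F((R_{j-1})_u)$ comes from $F((R_{j-1})_v)$. This set is trivial by $(H_{t-1})$, so $\xi$ dies over $(R_{j-1})_u$. Descending to $j=0$, we find that $\xi$ is trivial.
\end{proof}

The second step turns the last parameter into a Laurent variable.

\begin{proposition}\label{field}
Let $t\geq1$ and assume $(H_{t-1})$. Then $F(L\{u_1,\ldots,u_t\}_u)$ is trivial for every admissible $F$ and every field $L\supset k$.
\end{proposition}

\begin{proof}
Put $S=L\{u_1,\ldots,u_{t-1}\}$, $I=(u_1,\ldots,u_{t-1})S$, $v=u_1\cdots u_{t-1}$ and $Y=u_t$. The ring $L\{u_1,\ldots,u_t\}$ is the henselization of $S[Y]$ along the maximal ideal $(I,Y)$. By (F1), a given class comes from some $\xi\in F(C_u)$, where $C$ is \'etale over $S[Y]$ and $C/(I,Y)=L$. Let $z$ be the point of $\Spec C$ defined by $(I,Y)$. We are free to invert elements of $C$ that do not vanish at $z$.

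The ring $C/IC$ is \'etale over $L[Y]$, so we may assume that it is a Dedekind domain. Then $\pp=IC$ is prime. The regular local ring $C_\pp$ has independent parameters $u_1,\ldots,u_{t-1}$, and $Y$ is a unit in it. By $(H_{t-1})$ and (F1), $\xi$ dies over $C_{uh}$ for some $h\notin\pp$.

Replace $h$ by $Yh$, so that $h$ vanishes at $z$. After inverting one more element, $z$ is the only zero of $h$ on the curve $\Spec C/IC$. Then $C/(I,h)=L[Y]/(Y^n)$ for some $n\geq1$, and (\ref{descent}) applies with $a=u$. The element $g$ that it provides does not vanish at $z$. Hence the given class comes from
$$F(S[Y]_u)=F(S_v[Y,Y^{-1}])=F^Y(S_v).$$
The functor $F^Y$ is admissible by (\ref{DK}). So this set is trivial by $(H_{t-1})$.
\end{proof}

For $t=0$, the next result is a form of the theorem of Colliot-Th\'el\`ene and Ojanguren \cite{CO}.

\begin{theorem}\label{main}
Let $F$ be an admissible functor and let $R$ be a regular local $k$-algebra with independent parameters $u_1,\ldots,u_t$. Then $F(R_u)$ is trivial.
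\end{theorem}

\begin{proof}
We prove $(H_t)$ by induction on $t$. Write $I$ for the ideal generated by $u_1,\ldots,u_t$ in any of the rings below. The following two statements hold by (\ref{product}), (\ref{fill}) and (\ref{field}) when $t\geq1$. When $t=0$, the first is empty and the second is (F4).

(a) If $R$ is a $k$-spot and $F((R/I)\{u_1,\ldots,u_t\}_u)$ is trivial, then $F(R_u)$ is trivial.

(b) $F(L\{u_1,\ldots,u_t\}_u)$ is trivial for every field $L\supset k$.

By (\ref{pop}) and (F1), it is enough to treat $k$-spots. By (a), it is then enough to show that $F(T\{u_1,\ldots,u_t\}_u)$ is trivial when $T=B_\qq$ is a local ring of a smooth $k$-domain $B$. We use induction on $d=\dim B$. The case $d=0$ is (b), so let $d\geq1$.

After inverting an element of $B\setminus\qq$, a given class comes from some $\xi\in F(C_u)$, where $C$ is \'etale over $B[u_1,\ldots,u_t]$ and $C/IC=B$. The ideal $\pp=IC$ is prime. The ring $C_\pp$ is a $k$-spot whose quotient by $I$ is a field. By (a), (b) and (F1), $\xi$ dies over $C_{uh}$ for some $h\in C$ whose image $b\in B$ is nonzero. If $b\notin\qq$, then $h$ is a unit in $T\{u_1,\ldots,u_t\}$ and the given class is trivial. So assume $b\in\qq$.

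Apply (\ref{gabber}) to $B$, $\qq$ and $b$, and localize $C$ along with $B$. With $T'$ and $Y$ as in that lemma, put
$$S=T'\{u_1,\ldots,u_t\},\qquad C'=C\otimes_{k[X_1,\ldots,X_{d-1},u_1,\ldots,u_t]}S.$$
Then $C'$ is \'etale over $S[Y]$. The ring $C'/(I,h)=T'\otimes B/bB$ is a finite $S$-module and a quotient of $S[Y]$. So (\ref{descent}) applies with $a=u$ and provides an element $g\in C'$.

The map $C\ra T\{u_1,\ldots,u_t\}$ factors through $C'$. It sends $(I,h)$ into the maximal ideal, so it factors through $C'_g$. Hence the given class comes from $F(S_u[Y])$, and by (F3) it comes from $F(S_u)$. Since $T'$ is a local ring of $k[X_1,\ldots,X_{d-1}]$, this set is trivial by the induction on $d$.
\end{proof}

We can now answer Rao's question in equal characteristic. Any ring containing a field contains a perfect one, namely its prime field.

\begin{theorem}\label{equal}
Let $R$ be a regular local ring containing the perfect field $k$, with independent parameters $u_1,\ldots,u_t$. Let
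$$A=R_u\Big[X_1,\ldots,X_l,Y_1,\ldots,Y_m,\frac1{f_1\cdots f_m}\Big],\qquad 0\neq f_i\in k[Y_i].$$
Then $F(A)$ is trivial for every admissible $F$. In particular, every projective $A$-module is free.
\end{theorem}

\begin{proof}
Apply (\ref{DK}) once for each variable, with $f=1$ for the $X_i$. This gives an admissible functor whose value at $R_u$ is $F(A)$, and (\ref{main}) applies to it. For the last assertion take $F=P_r$, which is admissible by (\ref{ex}).
\end{proof}

\begin{remark}
Let $\Lambda$ be a smooth $k$-algebra such that projective $L\otimes_k\Lambda$-modules are free for every field $L\supset k$. Then $P_r(-\otimes_k\Lambda)$ is admissible, so projective $R_u\otimes_k\Lambda$-modules are free. By (\cite{G}, Theorem 2.1), this covers the rings $\Lambda=k[Y_1,\ldots,Y_m,1/\prod_jf_j(\ell_j)]$, where the $\ell_j$ are nonzero linear forms and the $f_j$ are nonzero polynomials over $k$ in one variable. Thus, for perfect $k$, the conditions on the rank and on the residue field in \cite{KL} can be dropped.
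\end{remark}

We turn to mixed characteristic and start with the generic fibre. The second half of the next proof is the standard support argument on $\BP^1$, as in \cite{CHK}.

\begin{lemma}\label{vanish}
Let $R$ be a $V$-spot with independent parameters $\pi,u_1,\ldots,u_t$ and let $M$ be a strictly invariant sheaf over $K$. Then
$$H^i\big(R_{\pi u}[X_1,\ldots,X_l,Y_1^{\pm1},\ldots,Y_m^{\pm1}],M\big)=0\qquad\text{for all } i\geq2.$$
\end{lemma}

\begin{proof}
We prove this for all $R$ and $M$ together. By strict invariance, we may take $l=0$. The exact sequence of (\ref{mot}$(iii)$) for the divisor $Y_m=0$, together with strict invariance, reduces $m$ to $m-1$. So we may take $m=0$. The ring $R/u_tR$ is flat over $V$ and has regular special fibre. Hence it is a $V$-spot, with independent parameters $\pi,u_1,\ldots,u_{t-1}$. The same sequence for the divisor $u_t=0$ therefore reduces $t$ to $t-1$.

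It remains to show that $H^i(R_\pi,M)=0$. A given class comes from some $\alpha\in H^i(X_K,M)$, where $X$ is a smooth affine $V$-scheme having $R$ as a local ring. By (\ref{mot}$(iii)$), $\alpha$ is supported on a closed subset of codimension $\geq i\geq2$. Let $Z$ be the closure of this subset in $X$. If $Z$ is empty, then $\alpha=0$. Otherwise take $C,\delta,c,e$ and $Z'$ as in (\ref{ces}).

The class $c^*\alpha$ is supported on $Z'_K$. By excision, $c^*\alpha=e^*\beta$ for a class $\beta\in H^i(\BA^1_{R_\pi},M)$ supported on $e(Z')_K$. This set is finite over $R_\pi$, so it is closed in $\BP^1_{R_\pi}$. Hence $\beta$ extends to a class on $\BP^1_{R_\pi}$ that vanishes on the section $\infty$. By strict invariance on $\BP^1\setminus\{0\}$, this class vanishes on the section $1$. By strict invariance on $\BA^1$, we get $\beta=0$. So the given class, which is $\delta^*c^*\alpha$, is zero.
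\end{proof}

Taking $V=\mathbb Z_{(p)}$ in the next theorem gives statement $(ii)$ of the abstract. The case $t=0$ of the assertion about $R_\pi$ is in (\cite{C3}, Theorem 1.3).

\begin{theorem}\label{mixed}
Let $V$ be a discrete valuation ring of mixed characteristic with uniformizer $\pi$ and perfect residue field. Let $R$ be a regular local $V$-algebra with independent parameters $\pi,u_1,\ldots,u_t$, and let $A=R_u[X_1,\ldots,X_l,Y_1^{\pm1},\ldots,Y_m^{\pm1}]$. Then every projective module over $A$ or $A_\pi$ is free.
\end{theorem}

\begin{proof}
By (\ref{pop}), we may assume that $R$ is a $V$-spot. The rings $A$ and $A_\pi$ are factorial, so projective modules over them have trivial determinant. By (\ref{mot}$(i)$), it is enough to show that $\pi_0\CB(A_\pi)$ and $\pi_0\CB(A)$ are trivial for each $r\geq2$.

An element of $\pi_0\CB(A_\pi)$ is defined on a smooth affine $K$-scheme $W$ of which $\Spec A_\pi$ is a localization. Consider the Postnikov tower of $\CB$ over $K$. By (\ref{mot}$(ii)$), the successive obstructions to the triviality of this element lie in $H^i(W,M_i)$ for $2\leq i\leq\dim W$. By (\ref{vanish}), each of them becomes zero when $W$ is replaced by a smaller affine open subset containing $\Spec A_\pi$. After finitely many steps the element is trivial. So $\pi_0\CB(A_\pi)$ is trivial.

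For a smooth $V$-scheme $X$, let $\Phi(X)$ be the homotopy fibre of $\CB(X)\ra\CB(X_K)$. Then $\Phi$ is a motivic space over $V$ that is contractible on $K$-schemes. By (\ref{mot}$(iv)$), $\Phi(X)\simeq\Psi(X_k)$ for a motivic space $\Psi$ over $k$. Put $F=\pi_0\Psi$. For a localization $D$ of a smooth $V$-algebra, we have an exact sequence of pointed sets
$$\pi_1\CB(D_\pi)\ra F(D/\pi D)\ra\pi_0\CB(D)\ra\pi_0\CB(D_\pi).\eqno(*)$$

We claim that $F$ is admissible. By (\ref{ex}), only (F4) needs checking, and by (F1) we may take $L$ finitely generated over $k$. Then $L$ is the function field of a smooth $k$-scheme, and a dense open part of this scheme lifts to a smooth $V$-scheme. So $L=D/\pi D$ for a $V$-spot $D$ that is a discrete valuation ring. As $D_\pi$ is a field, $\pi_1\CB(D_\pi)$ is a stalk of $M_1$, and it is trivial by (\ref{mot}$(ii)$). As $D$ is local, $\pi_0\CB(D)$ is trivial by (\ref{mot}$(i)$). The claim follows from $(*)$.

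The ring $R/\pi R$ is a regular local $k$-algebra with independent parameters $u_1,\ldots,u_t$. So $F(A/\pi A)$ is trivial by (\ref{equal}). Now $(*)$ with $D=A$ shows that $\pi_0\CB(A)$ is trivial.
\end{proof}

Theorems (\ref{equal}) and (\ref{mixed}) apply in particular to power series rings.

\begin{corollary}\label{series}
Let $D$ be a field, or a discrete valuation ring of mixed characteristic with perfect residue field. Then every projective module over $D[[x_1,\ldots,x_n]][1/x_1\cdots x_t]$ is free, for all $t\leq n$.
\end{corollary}

Z\'abr\'adi (\cite{Z}, Section 2) proved that \'etale $(\varphi,\Gamma)$-modules over the ring $\mathbb F_p[[x_1,\ldots,x_n]][1/x_1\cdots x_n]$ are projective and stably free. By (\ref{series}), they are free.

\begin{question}\label{open}
Let $(R,\mm)$ be a regular local ring of mixed characteristic $(0,p)$ with independent parameters $u_1,\ldots,u_t$. Suppose that $p\in\mm^2+(u_1,\ldots,u_t)$. Is every projective $R_u$-module free?
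\end{question}

By (\ref{mixed}), the answer is yes if $R$ is an algebra over some $V$ such that $\pi$ is one of the $u_i$, or such that $\pi,u_1,\ldots,u_t$ are independent. The general case contains Quillen's question for ramified rings, and our arguments do not reach it.

\section{Analogues of results of Suslin and \v{C}esnavi\v{c}ius}
In this section $A$ is the ring of (\ref{equal}). Suslin \cite{Su} proved the next theorem for Laurent polynomial rings over a field.

\begin{theorem}\label{K1}
For $r\geq3$ we have $\SL_r(A)=E_r(A)$. Consequently the map $\GL_r(A)/E_r(A)\ra K_1(A)$ is an isomorphism.
\end{theorem}

\begin{proof}
By (\ref{equal}), it is enough to show that $F=\SL_r/E_r$ is admissible. Conditions (F1) and (F4) are clear. Vorst (\cite{V}, Theorem 3.3) proved that $\GL_r(D[X])=\GL_r(D)E_r(D[X])$ for $r\geq3$ and $D$ regular and essentially of finite type over a field. With (\ref{pop}), this gives (F3).

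Let $D\ra B$ and $h$ be as in (F2). By (\cite{V}, Lemma 2.4), every element of $E_r(B_h)$ is the product of an element coming from $E_r(D_h)$ and one coming from $E_r(B)$. Suppose $\alpha\in\SL_r(D_h)$ and $\beta\in\SL_r(B)$ have the same image in $F(B_h)$. Write $\alpha^{-1}\beta=\varepsilon_1\varepsilon_2$ with $\varepsilon_1\in E_r(D_h)$ and $\varepsilon_2\in E_r(B)$. Then $\alpha\varepsilon_1$ and $\beta\varepsilon_2^{-1}$ agree over $B_h$. Since $D=D_h\times_{B_h}B$, they come from one matrix in $\SL_r(D)$. This gives (F2).

For the last assertion, the determinant identifies both groups with the group of units of $A$.
\end{proof}

A reductive $k$-group is {\it totally isotropic} if every $k$-simple factor of its adjoint group contains $\mathbb G_m$. For $A=R_u$ and $t=1$, the next theorem is a case of Nisnevich's conjecture, proved by Fedorov \cite{F} and \v{C}esnavi\v{c}ius \cite{C3}. They also treat non-constant groups, and Fedorov shows that an isotropy condition is necessary.

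\begin{theorem}\label{torsor}
Let $G$ be a totally isotropic reductive $k$-group. Then every generically trivial $G$-torsor over $A$ is trivial.
\end{theorem}

\begin{proof}
Let $F(D)$ be the set of classes of Nisnevich locally trivial $G$-torsors over $D$. By the Grothendieck--Serre conjecture in equal characteristic, these are exactly the generically trivial torsors (see \cite{C3}, Section 1). Conditions (F1) and (F4) are clear, and (F2) is descent of torsors along a Nisnevich covering. Condition (F3) says that a generically trivial $G$-torsor over $D[X]$ is extended from $D$ when $D$ is a regular $k$-algebra. This is a theorem of Asok, Hoyois and Wendt and of Stavrova; see (\cite{C3}, Theorem 1.5). So $F$ is admissible, and (\ref{equal}) applies.
\end{proof}

\end{document}
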